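# Local and Non-Local Queries on Every Graph: Instance-Optimal Edge Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the query complexity of edge estimation on each individual graph, both with independent set (IS) queries alone and in the hybrid model that adds degree and neighbor queries. For a graph with $n$ vertices and $m$ edges, let $\kappa$ be the least positive integer such that deleting at most $\kappa$ vertices leaves at most $\kappa^2$ edges. Up to a factor $O(\log n)$, the two complexities are
$$\min\left(\kappa,\ \frac{\kappa n}{m}\right)\qquad\text{and}\qquad\min\left(\kappa,\ \sqrt{\frac{\kappa n}{m}}\right).$$
Our algorithms attain these bounds knowing only $n$. No correct algorithm beats them, even one that knows the input up to isomorphism. The worst-case bounds of Chen, Levi and Waingarten (SODA 2020) and of Adar, Hotam and Levi (2026) are the extreme case $\kappa=\Theta(\sqrt m)$. It follows that local queries give a quadratic improvement on *every* graph with $m\ge n$, and a larger improvement on none.

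For $k$-uniform hypergraphs, we give nearly tight worst-case bounds in the hybrid model for every fixed $k$. We also show that instance optimality with IS queries fails, by a polynomial factor, already for $k=3$.

## 1 Introduction

In edge estimation, an algorithm has query access to a graph on $n$ vertices and must approximate its number of edges $m$ within a factor $1\pm\varepsilon$. The cost depends on the available queries.

With *local* queries, which return the degree or a random neighbor of a vertex, the complexity is $\widetilde\Theta(n/\sqrt m)$ [F06, GR08]. Beame, Har-Peled, Ramamoorthy, Rashtchian and Sinha [BHRRS18] introduced *IS queries*, which report whether a vertex set spans an edge. For these, Chen, Levi and Waingarten [CLW20] proved the bound $\widetilde\Theta(\min(\sqrt m,n/\sqrt m))$. Adar, Hotam and Levi [AHL26] then showed that in the *hybrid* model, which allows both kinds of queries, the complexity drops to $\widetilde\Theta(\min(\sqrt m,\sqrt{n/\sqrt m}))$.

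These are worst-case results, and their lower bounds come from particular constructions. They leave open when the two kinds of access help each other, and by how much. A quadratic gap between two worst-case bounds is consistent with an exponential gain on some graphs and no gain on most others. It is also consistent with much faster algorithms tailored to particular inputs.

We study these questions through *instance optimality*. Call a randomized algorithm an **estimator** if, on every $n$-vertex graph, it returns a $(1\pm\frac12)$-approximation of $m$ with probability at least $2/3$. Its **cost on $G$** is its expected number of queries on a uniformly random relabeling of $G$. The **instance complexity** of $G$ is the infimum of this cost over all estimators. The estimator may be designed for $G$, so this benchmark amounts to knowing the input up to isomorphism.

### 1.1 Our Results

One parameter governs both models.

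**Definition (Kernel number).** For a graph $G$ with $m\ge1$, let $\kappa=\kappa(G)$ be the least positive integer for which some set $T$ of at most $\kappa$ vertices satisfies $e(G-T)\le\kappa^2$. Put
$$Q_{\rm IS}(G)=\min\left(\kappa,\frac{\kappa n}{m}\right),\qquad Q_{\rm hyb}(G)=\min\left(\kappa,\sqrt{\frac{\kappa n}{m}}\right).$$

We write $Q(G)$ for $Q_{\rm IS}(G)$ in the IS model and for $Q_{\rm hyb}(G)$ in the hybrid model.

**Theorem 1 (Upper Bound).** *In each of the two models there is an algorithm that, given only $n$ and $\varepsilon\in(0,1)$, returns a $(1\pm\varepsilon)$-approximation of $m$ with probability at least $2/3$. On every graph $G$ with $m\geq 1$, its expected number of queries is*
$$O\left(Q(G)\cdot\frac{\log n}{\varepsilon^2}\right).$$

**Theorem 2 (Lower Bound).** *In each of the two models, every estimator has cost $\Omega(Q(G))$ on every graph $G$ with $m\ge1$.*

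For constant $\varepsilon\le1/2$, the algorithms are therefore instance optimal up to a factor $O(\log n)$. Comparing the two formulas gives the value of local queries on each input.

**Corollary 3.** *Every graph satisfies $Q_{\rm hyb}\ge\sqrt{Q_{\rm IS}}$. Equality holds whenever $m\ge n$.*

Since $\kappa\le2\sqrt m$, Theorem 1 contains the upper bounds of [CLW20] and [AHL26]. It also improves the factor $\varepsilon^{-5/2}$ of [AHL26] to $\varepsilon^{-2}$.

Every graph of maximum degree $O(\sqrt m)$ has $\kappa=\Theta(\sqrt m)$. By Theorem 2, *each* such graph is as hard as the worst case, up to a logarithmic factor. Other graphs are much easier. A spanning union of $t\le\sqrt n$ equal stars has $Q_{\rm IS}=\Theta(t)$ and $Q_{\rm hyb}=\Theta(\sqrt t)$, where the earlier bounds give $\sqrt n$ and $n^{1/4}$.

We next ask how much of this extends to $k$-uniform hypergraphs. There, a neighbor query returns a random edge containing the given vertex. Define
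$$\Psi(n,m)=\max_{1\le i<k}\ \min\left(m^{i/k},\ \Big(\frac{n}{m^{1/k}}\Big)^{\frac{k-i}{k-i+1}}\right).$$

**Theorem 4 (Hypergraphs).** *Fix $k\ge2$. In the hybrid model, $O(\Psi(n,m)\log^3n/\varepsilon^2)$ expected queries suffice to $(1\pm\varepsilon)$-approximate the number $m\geq 1$ of edges of a $k$-uniform hypergraph. Conversely, for all $1\le m\le\binom nk$, every estimator makes $\Omega(\Psi(n,m))$ expected queries on some hypergraph with between $m/2$ and $2m$ edges. The worst case over $m$ is*
$$\widetilde\Theta\big(n^{g/(1+g)}\big),\qquad g=\lfloor k^2/4\rfloor/k.$$

The worst-case exponent is $g$ for IS queries alone [DLM24], and $1$ for local queries alone. So when the oracles are combined, the reciprocals of their exponents add.

Instance optimality, in contrast, does not extend to IS queries on hypergraphs.

**Theorem 5 (No instance optimality for $k=3$).** *In the IS model, for infinitely many $n$, there is a family of $3$-uniform hypergraphs on $n$ vertices in which every member has instance complexity $O(n^{1/3}\log^2n)$, but every estimator has cost $\Omega(n^{1/2})$ on some member.*

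We do not claim that the dependence on $\varepsilon$ in Theorem 1 is optimal. We leave open whether an instance-optimal algorithm exists for hypergraphs in the hybrid model.

### 1.2 Technical overview

#### 1.2.1 Upper bound

Up to a constant factor, $1/\kappa$ is the density at which a random vertex set starts to span an edge. So one binary search approximates $\kappa$.

The main step is to split each edge between its endpoints so that no vertex receives total weight above $8\kappa$. This needs no degree queries. We order the vertices at random and let the two endpoints compete to be the first to create an edge with a prefix of the order. The loser is charged for the edge.

We then draw two vertex sets, $R$ of density $\kappa/m$ and $S$ of density $p$, and add up the weights charged to $R$ on edges to $S$. The bound $8\kappa$ controls the variance caused by $R$. The variance caused by $S$ is small once $p$ is at least the maximum degree divided by $m$. The set $S$ can be partitioned into $O(p\kappa)$ independent sets, and the whole computation takes $O(p\kappa\log n)$ queries.

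With IS queries alone, we take $p=\min(1,n/m)$. In the hybrid model, local queries count the edges that have an endpoint of degree at most $1/p$. The remaining graph has maximum degree at most $2mp$, so a smaller $p$ suffices. Balancing the two costs produces the square root.

#### 1.2.2 Lower bound

The input is now arbitrary, so we cannot design it to obstruct IS queries. We find an obstruction inside it: a subgraph with $\Omega(\kappa^2)$ edges and maximum degree at most $\kappa$.

Using this subgraph, we show that after $q\ll\kappa$ queries, only an $O(q/\kappa)$ fraction of the vertices lie in sets reported to be independent. For a fixed sequence of IS answers, covering more vertices has probability far below $2^{-q}$, and there are only $2^q$ such sequences. A random unbalanced biclique with $4m$ edges can then be added without being noticed.

### 1.3 Related work

Instance optimality was introduced in [FLN03]. The version that ignores labels appears in [ABC17, GKN20], and has been studied for collision and subgraph detection [BGN23, BGRT26].

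The closest structural results on edge estimation use other oracles and are worst-case over a class of graphs. They are parameterized by arboricity for local queries [ERS19], and by matching number for random-edge queries [FS26]. Recent work on IS queries treats edge sampling [AL26] and oracles that return a random edge as a certificate [CDGM26]. For hypergraphs, IS queries are studied in [DLM24] and local queries in [B07, CLS26].

Several of our ingredients come from earlier work.

- The definition of $\kappa$ has the form of Buss's kernel for vertex cover [BG93].
- Threshold densities of random sets are used for learning with IS queries in [AC06, AB19].
- Listing edges in random vertex samples is from [BHRRS18]. Obtaining independent sets by removing a maximal matching, and dividing the work by a degree threshold, follow [AHL26].
- The local estimator is that of [ERS19]. Our rule for splitting edges resembles the least-rank method of [C97].
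- Planted bicliques are used in the lower bounds of [CLW20, AHL26]. Our hypergraph listing procedure and hard distribution follow the approach of [DLM24].

## 2 Preliminaries

Graphs are simple, with vertex set $V=[n]$. We write $N(v)$ for the neighborhood of $v$. One IS query detects whether $m=0$, so we assume $m\ge1$. The random set $V_p$ contains each vertex independently with probability $p$. Logarithms are to base 2.

**Definition (Oracles).** An *IS query* on $S\subseteq V$ **accepts** if $S$ contains no edge and rejects otherwise. A *degree query* on $v$ returns $\deg(v)$. A *neighbor query* on $v$ returns a uniformly random edge containing $v$, if there is one.

The following standard procedures are proved in Appendix A. Constants may depend on the uniformity $k$.

**Lemma 2.1.**

(a) *An edge inside a non-independent set of a $k$-uniform hypergraph can be found with $O(\log n)$ IS queries.*

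(b) *Given independent sets $I,J$ of a graph, not necessarily disjoint, the $f$ adjacent pairs in $I\times J$ can be listed with $O(1+f\log n)$ IS queries.*

(c) *The $f$ edges inside any vertex set of a $k$-uniform hypergraph can be listed, without error, with $O(1+f\log n)$ expected IS queries.*

### 2.1 The kernel number

Fix a set $T$ as in the definition of $\kappa$.

**Lemma 2.2.**

(a) *$\kappa\le n$, $\kappa\le2\sqrt m$ and $m\le2\kappa n$.*

(b) *At most $3\kappa$ vertices have degree at least $2\kappa$.*

(c) *$G$ has a subgraph $F$ with $\lceil\kappa^2/4\rceil$ edges and maximum degree at most $\kappa$.*

*Proof.* (a) The first two bounds follow by deleting all vertices or none. The third follows from $m\le\kappa n+\kappa^2$.

(b) Such a vertex outside $T$ has degree at least $\kappa$ in $G-T$. The degrees in $G-T$ sum to at most $2\kappa^2$, so there are at most $2\kappa$ such vertices.

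(c) Let $F$ be a maximal subgraph of maximum degree at most $\kappa$. Suppose $e(F)<\kappa^2/4$. Then $\kappa\ge3$, because $e(F)\ge1$. The set $T'$ of vertices of $F$-degree $\kappa$ has size less than $\kappa/2\le\kappa-1$. By maximality, all edges of $G-T'$ lie in $F$, so $e(G-T')\le(\kappa-1)^2$. This contradicts the minimality of $\kappa$. Hence $e(F)\ge\kappa^2/4$, and we delete any surplus edges. ∎

**Lemma 2.3.**

(a) *$V_p$ contains an edge of $G$ with probability at most $p\kappa+(p\kappa)^2$.*

(b) *Let $F'$ have at least $\kappa^2/8$ edges and maximum degree at most $\kappa$. If $p\kappa\ge1$, then $V_p$ contains no edge of $F'$ with probability at most $24/(p\kappa)$.*

*Proof.* For (a), take a union bound over the vertices of $T$ and the edges of $G-T$.

For (b), let $f=e(F')$. The number of sampled edges has mean $p^2f$ and variance at most $p^2f+2\kappa fp^3$. By Chebyshev's inequality, it is zero with probability at most $8/(p\kappa)^2+16/(p\kappa)$. ∎

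## 3 Upper Bound

In this section we prove Theorem 1. We use the following notation.

| Symbol | Description |
|---|---|
| $K$ | Advice for $\kappa$. It is *valid* if $\kappa\le K\le10^9\kappa$. |
| $\bar m$ | Untrusted advice for $m$, with $0<\bar m\le2Kn$. |
| $r,\ p$ | Densities of the samples $R$ and $S$. |
| $D$ | Degree threshold for local sampling. |

### 3.1 Splitting an edge between its endpoints

Give each vertex $x$ an independent uniform time $t(x)\in[0,1]$, and let $V(\theta)=\{x:t(x)\le\theta\}$. Let $\sigma$ be the least $\theta$ for which $V(\theta)$ contains an edge.

**Procedure Race$(u,v)$**, for an edge $uv$.

1. Draw fresh times.
2. For $z\in\{u,v\}$, find by binary search the least $\theta_z$ for which $V(\theta_z)\cup\{z\}$ is not independent.
3. Return $1$ if $\theta_v<\theta_u$, return $1/2$ if $\theta_v=\theta_u$, and return $0$ otherwise.

This takes $O(\log n)$ IS queries. Let $w(u,v)$ be the expected output. By symmetry, $w(u,v)+w(v,u)=1$.

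**Lemma 3.1.** *Every vertex $u$ satisfies $\sum_{v\in N(u)}w(u,v)\le8\kappa$.*

*Proof.* Let $d=\deg(u)\ge1$ and $\tau_z=\min_{x\in N(z)}t(x)$. Then $\theta_z=\min(\sigma,\tau_z)$, so
$$w(u,v)\le\Pr[\theta_v\le\theta_u]\le\Pr[\tau_v\le\tau_u]+\Pr[\sigma\le\tau_u].$$
The first event says that the earliest vertex of $N(u)\cup N(v)$ lies in $N(v)$. Its probability is at most $\deg(v)/d$.

If $\sigma\le\tau_u$, then one of the following occurs.

- Some $x\in T$ has $t(x)\le\tau_u$. For a fixed $x$, this has probability at most $1/d$.
- Some edge $xy$ of $G-T$ has $t(x),t(y)\le\tau_u$. Then $x,y$ are the two earliest vertices of $N(u)\cup\{x,y\}$, and they are not both in $N(u)$. For a fixed edge, this has probability at most $2/(d(d+1))$.

Therefore $\Pr[\sigma\le\tau_u]\le\min(1,\kappa/d+2\kappa^2/d^2)\le3\kappa/d$.

Each neighbor of degree below $2\kappa$ thus has $w(u,v)\le5\kappa/d$, and together these neighbors contribute at most $5\kappa$. By Lemma 2.2(b), the other neighbors contribute at most $3\kappa$. ∎

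### 3.2 Coloring a sample

**Procedure Color$(S,h)$.**

1. Assign each vertex of $S$ independently to one of $h$ parts, uniformly at random.
2. While some part is not independent, find an edge in it and remove both endpoints.
3. Return the remaining parts, together with each removed vertex as a singleton.

The output is always a partition of $S$ into independent sets, which we call *classes*.

**Lemma 3.2.** *If $K\ge\kappa$, then Color$(V_p,\lceil pK\rceil)$ makes $O(1+pK\log n)$ queries and returns at most $1+5pK$ classes, both in expectation.*

*Proof.* Put $h=\lceil pK\rceil$, and let $\mu$ be the number of edges found. These edges are disjoint, so at most $|V_p\cap T|$ of them meet $T$. Each of the others is an edge of $G-T$ whose endpoints were both sampled and placed in the same part. Hence
$$\mathbb E[\mu]\le p\kappa+p^2\kappa^2/h\le2pK.$$
There are at most $h+2\mu$ classes, and Lemma 2.1(a) bounds the cost by $O(h+\mu\log n)$. ∎

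### 3.3 Estimating $m$ (with advice)

Given $K$ and $\bar m$, set $r=\min(1,K/\bar m)$ and
$$p=\begin{cases}\min(1,\ n/\bar m)&\text{in the IS model,}\\ \min\big(1,\ \sqrt{n/(K\bar m)}\big)&\text{in the hybrid model.}\end{cases}$$
Set $D=1/p$ if the model is hybrid and $p<1$. Otherwise set $D=0$. For valid $K$, the bound $\bar m\le2Kn$ gives $pK\ge1/2$.

Let $E'$ consist of the edges whose endpoints both have degree greater than $D$. If $D=0$, every edge is in $E'$ and no degree query is needed. Write $u\prec v$ if $u$ precedes $v$ when vertices are ordered by degree, with ties broken by label.

**Procedure Estimate-Advice$(K,\bar m)$.**

1. Draw $R=V_r$ and $S=V_p$ independently. Run Color$(R,\lceil rK\rceil)$ and Color$(S,\lceil pK\rceil)$.
2. List the adjacent pairs $(u,v)\in R\times S$, by applying Lemma 2.1(b) to each class of $R$ with each class of $S$.
3. Let $X$ be $1/(pr)$ times the sum of Race$(u,v)$ over the listed pairs with $uv\in E'$.
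4. If $D=0$, set $Y=0$. Otherwise let $Y$ be the average of $\lceil pK\rceil$ independent *scores*. To compute a score, draw a uniform vertex $u$. If $1\le\deg(u)\le D$, draw a random neighbor $v$, and score $n\deg(u)$ if $u\prec v$. In all other cases score $0$.
5. Return $X+Y$.

**Lemma 3.3.** *For valid $K$, the output is nonnegative, has mean $m$, and has variance $O(m(m+\bar m))$.*

*Proof.* For an ordered pair $(u,v)$ with $uv\in E'$, let $Z_{uv}$ be its contribution to $X$. Then $\mathbb E[Z_{uv}]=w(u,v)$, so $\mathbb E[X]=|E'|$. Also $\mathbb E[Z_{uv}^2]\le w(u,v)/(pr)$.

Two distinct terms $Z_{uv}$ and $Z_{u'v'}$ are independent unless $u=u'$ or $v=v'$. In these two cases their covariance is $w(u,v)w(u',v')$ times $1/r-1$ and $1/p-1$, respectively. Let $\Delta$ be the maximum degree of $E'$. Using Lemma 3.1,
$$\operatorname{Var}[X]\le m\left(\frac1{pr}+\Big(\frac1r-1\Big)8\kappa+\Big(\frac1p-1\Big)\Delta\right).$$
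We bound the three terms in the parentheses.

- Since $1/r\le1+\bar m/K$ and $pK\ge1/2$, the first is at most $2K+2\bar m$. By Lemma 2.2(a), this is $O(m+\bar m)$.
- The second is at most $8\bar m$.
- The third vanishes if $p=1$. Otherwise, in the IS model it is at most $n/p=\bar m$. In the hybrid model, at most $2m/D$ vertices have degree above $D$, so $\Delta\le2mp$ and the term is at most $2m$.

Now suppose $D>0$. An edge lies outside $E'$ exactly when its $\prec$-smaller endpoint has degree at most $D$. So a score has mean $m-|E'|$. Scores are at most $nD$, so their second moment is at most $nDm$. Hence
$$\operatorname{Var}[Y]\le\frac{nDm}{pK}=\frac{nm}{p^2K}=m\bar m.$$
Since $X$ and $Y$ are independent, the lemma follows. ∎

**Lemma 3.4.** *For valid $K$, coloring $S$ takes $O(pK\log n)$ expected queries. The rest of the procedure takes $O\big(pK(1+\frac m{\bar m}\log n)\big)$ expected queries.*

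*Proof.* The first claim is Lemma 3.2. For the second, note that $rK\le K^2/\bar m=O(m/\bar m)$. So coloring $R$ costs $O(1+\frac m{\bar m}\log n)$.

The two colorings are independent, so the expected number of pairs of classes is $O(pK(1+m/\bar m))$. The expected number of listed pairs is $2mpr\le2pKm/\bar m$, and each costs $O(\log n)$ queries to list and process. Step 4 costs $O(pK)$. ∎

### 3.4 Estimating $m$ without advice

Let $C_1,C_2$ be sufficiently large constants.

**Procedure Estimate-Once$(\varepsilon)$.**

1. Draw times, find $\sigma$ by binary search, and set $K=10^5/\sigma$.
2. For $j=0,1,2,\dots$, set $\bar m_j=2Kn/2^j$ and average $C_1$ calls to Estimate-Advice$(K,\bar m_j)$. Stop when the average is at least $\bar m_j$.
3. With the last value of $\bar m_j$, return the average of $\lceil C_2/\varepsilon^2\rceil$ fresh calls.

When $p=1$ we have $S=V$. We color $V$ only in the first such call and reuse the result. This does not affect the outputs, which do not depend on the colorings.

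**Lemma 3.5.** *With probability at least $0.99$, Estimate-Once returns a $(1\pm\varepsilon)$-approximation of $m$ within $O(Q(G)\log n/\varepsilon^2)$ queries.*

*Proof.* Apply Lemma 2.3 to $G$ and to the subgraph $F$ of Lemma 2.2(c). It shows that $10^{-4}/\kappa<\sigma\le10^5/\kappa$ with probability at least $0.999$. In that case $K$ is valid, and we condition on such a $K$.

*The search.* By Markov's inequality, iteration $j$ stops with probability at most $m/\bar m_j$. So the search stops with $\bar m_j\ge1000m$ with probability at most $0.002$.

Let $j^*$ be the first index with $\bar m_{j^*}\le m/2$. Since $\bar m_0\ge m$, we have $\bar m_{j^*}>m/4$. By Lemma 3.3 and Chebyshev's inequality, iteration $j^*$, if reached, stops with probability at least $0.999$.

Outside these failure events, Step 3 uses advice in $(m/4,1000m)$. By Chebyshev's inequality again, its output is accurate with probability at least $0.999$.

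*The cost.* Let $p_j$ be the density of $S$ in iteration $j$. It is nondecreasing in $j$, and $p_{j^*}K=O(Q(G))$. Also $j^*=O(\log n)$ and $\sum_{j\le j^*}m/\bar m_j\le8$. By Lemma 3.4, iterations $0,\dots,j^*$ therefore cost $O(Q(G)\log n)$ in expectation, apart from coloring $S$.

The values $p_j<1$ grow geometrically, and $V$ is colored at most once. So these colorings also cost $O(Q(G)\log n)$ in total. With advice in $(m/4,1000m)$, Step 3 has expected cost $O(Q(G)\log n/\varepsilon^2)$. By Markov's inequality, the total exceeds a large constant multiple of this bound with probability at most $0.002$. The failure probabilities sum to less than $0.01$. ∎

It remains to bound the expected cost, including on unsuccessful runs. We use a standard interleaving argument.

**Proof of Theorem 1.** Let $B\ge1$ be the query bound of Lemma 3.5, which the algorithm does not know. For each $i\ge1$, form a group of $4i$ independent copies of Estimate-Once.

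In phase $j=1,2,\dots$, advance every copy in each group $i\le j$ until it has halted or made $2^{j-i}$ queries. As soon as some group $i$ has $3i$ halted copies, return the median of their outputs. The first $j$ phases use at most $\sum_i4i\,2^{j-i}\le8\cdot2^j$ queries.

Call group $i$ *good* if fewer than $i$ of its copies fail to halt correctly within $B$ queries. It is bad with probability at most $\binom{4i}i100^{-i}\le9^{-i}$. With probability at least $7/8$ all groups are good, and then the returned median is accurate.

If $i$ is the first good group, the algorithm stops by phase $i+\lceil\log B\rceil$. Its expected cost is at most
$$\sum_{i\ge1}9^{-(i-1)}\cdot16B\,2^i=O(B).\qquad∎$$

## 4 Lower Bound

In this section we prove Theorem 2. Fix $G$, let $\pi$ be a uniformly random permutation of $V$, and let $\pi(G)$ be the relabeled graph. Put $C=2^{17}$, and let $c>0$ be a sufficiently small constant.

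We use the following Chernoff bound, which holds for sampling without replacement by [H63, Theorem 4]. If $Z$ is the sum of such a sample from a list of numbers in $[0,1]$, then
$$\Pr[Z\ge z]\le2^{-z}\qquad\text{for all }z\ge6\,\mathbb E[Z].\tag{1}$$

### 4.1 Accepted queries cover few vertices

**Lemma 4.1.** *Let $1\le q\le c\kappa$. Run any hybrid algorithm on $\pi(G)$ for at most $q$ queries, and let $U$ be the union of its accepted IS queries. With probability at least $0.99$,*
$$|U|\le6Cqn/\kappa.$$

*Proof.* Fix the coins of the algorithm. Also fix, for every step and every vertex of $G$, the neighbor that the oracle would return. Only $\pi$ remains random. Let $F$ be the subgraph from Lemma 2.2(c), and set $s=\lceil Cn/\kappa\rceil\le2Cn/\kappa$.

*Fixing the IS answers.* For $\alpha\in\{0,1\}^q$, consider the run in which IS queries are answered by the successive bits of $\alpha$ and local queries are answered truthfully. The real run is one of these $2^q$ runs.

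Fix $\alpha$. Let $X$ be the set of labels that are locally queried or returned as neighbors, so $|X|\le2q$. We expose $\pi^{-1}$ on these labels as they appear, which suffices to answer all local queries. Conditioned on this information, the run is determined, and $\pi^{-1}$ is a uniformly random bijection on the remaining labels.

Suppose the sets accepted in this run cover more than $6Cqn/\kappa\ge2q+2qs$ labels. Remove $X$, make the sets disjoint, and cut each into pieces of size $s$. Fewer than $qs$ labels are left over. We obtain disjoint $s$-element sets $P_1,\dots,P_q$ outside $X$. If this is the real run, all of them are independent in $\pi(F)$. We bound the conditional probability of that event.

*Exposing the pieces.* The graph $F-\pi^{-1}(X)$ has at least $\kappa^2/4-2q\kappa\ge3\kappa^2/16$ edges. Define
$$Z_j=\frac1\kappa\sum_{v\in\pi^{-1}(P_1\cup\dots\cup P_j)}\deg_F(v).$$
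The variable $Z_q$ is the sum of $qs$ values sampled without replacement from at least $n/2$ numbers in $[0,1]$, whose total is at most $2\kappa$. Hence $\mathbb E[Z_q]\le4qs\kappa/n\le8Cq$. For $c\le1/(768C)$, (1) gives
$$\Pr[Z_q>\kappa/16]\le2^{-\kappa/16}.$$

Now expose $\pi^{-1}(P_1),\pi^{-1}(P_2),\dots$ in order. If $Z_{j-1}\le\kappa/16$, the unexposed vertices still span at least $\kappa^2/8$ edges of $F$. The set $\pi^{-1}(P_j)$ is a uniform $s$-subset of these vertices. Let $\delta$ be the probability that it is independent in $F$.

A sample of the unexposed vertices with density $p=s/(2n)$ has size at most $s$ with probability at least $1/2$. It is therefore independent with probability at least $\delta/2$. Lemma 2.3(b) gives $\delta\le48/(p\kappa)\le96/C<10^{-3}$.

So all $q$ pieces are independent with probability at most $10^{-3q}+2^{-\kappa/16}$. A union bound over $\alpha$ bounds the failure probability by
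$$2^q\big(10^{-3q}+2^{-\kappa/16}\big)\le0.002+2^{-\kappa/32}\le0.01,$$
where we used $\kappa\ge1/c$. ∎

### 4.2 Hiding a biclique

**Proof of Theorem 2.** An estimator must distinguish $G$ from the empty graph, so its cost is at least $1/3$. We may therefore assume that $q=\lfloor cQ(G)\rfloor\ge1$. Note that $q\le c\kappa$. Suppose that some estimator has cost at most $q/100$ on $G$.

Set
$$b=\begin{cases}\lfloor n/2\rfloor&\text{in the IS model,}\\ \lfloor n/(100q)\rfloor&\text{in the hybrid model,}\end{cases}\qquad a=\lceil4m/b\rceil.$$
In the IS model $a\le1+12m/n$, and in the hybrid model $a\le1+800qm/n$. By the definition of $Q(G)$, in both cases
$$aq/\kappa\le801c.\tag{2}$$
In particular $a\le n/2$, so $a+b\le n$.

Choose uniformly random disjoint sets $A,B$ of sizes $a,b$, independently of $\pi$. Let $G'$ be $\pi(G)$ together with all edges between $A$ and $B$. It has at least $4m$ edges.

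Run the estimator on $\pi(G)$ and $G'$ with the same coins, answering neighbor queries outside $A\cup B$ identically. A rejected IS query on $\pi(G)$ is also rejected on $G'$. An accepted query stays accepted if it avoids $A$. So the outputs agree unless one of the following occurs in the run on $\pi(G)$.

1. The run makes more than $q$ queries. This has probability at most $0.01$.
2. The set $U$ for its first $q$ queries violates Lemma 4.1. This has probability at most $0.01$.
3. The set $U$ satisfies the lemma but meets $A$. This has probability at most $6Caq/\kappa$.
4. One of its first $q$ queries is a local query in $A\cup B$. This happens only in the hybrid model, with probability at most $q(a+b)/n\le aq/\kappa+0.01$.

By (2), these probabilities sum to at most $0.05$ for small $c$. But the output is at most $3m/2$ on $\pi(G)$, and at least $2m$ on $G'$, each with probability at least $2/3$. So the outputs differ with probability at least $1/3$, a contradiction. ∎

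## 5 Hypergraphs

Throughout this section $k$ is fixed, and constants may depend on it.

### 5.1 Upper bound in Theorem 4

Consider a guess $\bar m\le n^k$ that is a power of two. Set
$$q=\Psi(n,\bar m),\qquad D=\bar mq/n,\qquad W=\{v:\deg(v)>D\}.$$
Note that $1\le q\le n$. For each $1\le i<k$, either $q\ge\bar m^{i/k}$ or $q^{k-i+1}\ge(n/\bar m^{1/k})^{k-i}$. In both cases, and trivially for $i=k$,
$$\min\big(\bar m,(n/q)^{k-i}\big)\cdot\bar m^{i/k}\le q\bar m.\tag{3}$$

Let $Z$ be the sum of two averages, each over $\lceil q\rceil$ independent samples.

- *Local sample.* Draw a uniform vertex $u$. If $1\le\deg(u)\le D$, draw a random edge containing $u$, and score $n\deg(u)$ if $u$ is its $\prec$-smallest vertex. In all other cases score $0$.
- *IS sample.* List the edges in $V_p$ for $p=\bar m^{-1/k}$, using Lemma 2.1(c). Score $\bar m$ for each listed edge that lies inside $W$, as checked by degree queries.

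The expected cost of $Z$ is $O(q(1+m/\bar m)\log n)$. For a set $H$ of edges, let $Z_H\le Z$ be the part of $Z$ contributed by $H$. The first average counts the edges not contained in $W$ and the second counts the others, so $\mathbb E[Z_H]=|H|$.

**Lemma 5.1.** *If $|H|\le4\bar m$ and $|W|\le8kn/q$, then $\operatorname{Var}[Z_H]=O(\bar m^2)$.*

*Proof.* The contribution of $H$ to a local sample has second moment at most $nD|H|=q\bar m|H|$.

In an IS sample, two edges that share $i\ge1$ vertices contribute covariance at most $\bar m^2p^{2k-i}=\bar m^{i/k}$. An edge inside $W$ shares exactly $i$ vertices with at most $\binom ki\min(|H|,|W|^{k-i})$ edges of $H$ inside $W$. By (3), one sample has variance $O(q\bar m|H|)$. Averaging divides both bounds by at least $q$. ∎

We process the guess $\bar m$ as follows.

1. Use $O(q\log n)$ random degree queries to test the size of $W$. Except with probability $(10n)^{-3}$, the test passes if $|W|\le4kn/q$ and fails if $|W|>8kn/q$. If it fails, reject the guess.
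2. Perform $O(\log n)$ trials. Each averages $\Theta(\varepsilon^{-2})$ copies of $Z$, and is aborted with value $\infty$ if its cost exceeds a large constant times $q\log n/\varepsilon^2$. Let $\tilde m$ be the median.
3. If $\bar m/2\le\tilde m\le3\bar m$, return $\tilde m$. Otherwise reject the guess.

This always costs $O(q\log^2n/\varepsilon^2)$ queries. With suitable constants, each statement below fails with probability at most $2(10n)^{-3}$.

Suppose $m\le4\bar m$. Then $|W|\le km/D\le4kn/q$, so the test passes. Lemma 5.1, applied to all edges, gives $|\tilde m-m|\le\varepsilon\bar m/4$. If $\tilde m$ is returned, then $m\ge\bar m/4$, so it is accurate. If $\bar m\le m<2\bar m$, it is returned.

Suppose $m>4\bar m$. If $|W|>8kn/q$, the test fails. Otherwise Lemma 5.1, applied to any $4\bar m$ edges, gives $\tilde m>3\bar m$. Either way the guess is rejected.

Process the $O(\log n)$ guesses in increasing order of $\Psi(n,\bar m)$, and output $0$ if all are rejected. With probability at least $1-1/(100n)$, an accurate answer is returned no later than the guess with $\bar m\le m<2\bar m$. The cost is then $O(\Psi(n,m)\log^3n/\varepsilon^2)$. The cost is always $O(n\log^3n/\varepsilon^2)$, so the same bound holds in expectation. ∎

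### 5.2 Lower bound in Theorem 4

We may assume that $\Psi=\Psi(n,m)$ exceeds a large constant. Then so do $m$ and $s=n/m^{1/k}$, since both are at least $\Psi$. Let $i$ attain the maximum in $\Psi$, and let $q=\lfloor c\Psi\rfloor$ for a small constant $c$.

Let $G_0$ contain each $k$-set independently with probability $m/\binom nk\ge s^{-k}$. It has between $m/2$ and $2m$ edges with probability at least $0.99$. Run an algorithm on $G_0$ for at most $q$ queries, and let $X$ be the set of locally queried vertices. Call a set *covered* if it avoids $X$ and lies inside an accepted query.

**Lemma 5.2.** *With probability at least $0.99$, only $O(qs^i)$ sets of size $i$ are covered.*

*Proof.* Fix a string of IS answers, as in Lemma 4.1, and answer local queries by exposing all $k$-sets through the queried vertex. The covered $k$-sets remain unexposed. If there are at least $10qs^k$ of them, the probability that none is an edge is at most $e^{-10q}$. By a union bound over the $2^q$ strings, the real run covers fewer than $10qs^k$ sets of size $k$ with probability at least $0.99$.

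Remove $X$ from the accepted queries. Those of size below $s$ contain at most $qs^i$ sets of size $i$ in total. Process the others in order. An $i$-set that appears for the first time lies in $\Omega(s^{k-i})$ of the $k$-subsets of the current query, and all of these also appear for the first time. Each $k$-set is counted at most $\binom ki$ times in this way. So these queries contain $O(qs^k/s^{k-i})=O(qs^i)$ sets of size $i$. ∎

Choose a uniform set $B$ of $b=\lfloor n/(100q)\rfloor$ vertices. Inside it, choose uniformly $a=\lceil C'm/b^{k-i}\rceil$ distinct $i$-sets, called *cores*, for a large constant $C'$. This is possible for small $c$, because $q\le cs$ gives $b\ge m^{1/k}/(200c)$.

Form $G'$ by adding to $G_0$ every $k$-subset of $B$ that contains a core. It has at least $a\binom{b-i}{k-i}/\binom ki\ge8m$ edges.

The first $q$ answers on $G_0$ and $G'$ agree unless $B$ meets $X$ or some core is covered. The first event has probability at most $0.01$. Each core is a uniform $i$-set. So, when the bound of Lemma 5.2 holds, the second event has probability
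$$O\big(aq(s/n)^i\big)=O\left(\frac q{m^{i/k}}+\frac{q^{k-i+1}}{s^{k-i}}\right)=O(c).$$

Suppose an estimator makes at most $q/100$ expected queries on every input with between $m/2$ and $2m$ edges. Then its outputs on $G_0$ and $G'$ agree with probability at least $0.9$. But the first is at most $3m$, and the second is at least $4m$, each with probability at least $0.66$. This is a contradiction.

Finally, the two expressions in the $i$-th term of $\Psi$ are increasing and decreasing in $m$, respectively. They cross at the value $n^{i(k-i)/(i(k-i)+k)}$. This is largest when $i(k-i)=\lfloor k^2/4\rfloor$, which gives the exponent $g/(1+g)$. ∎

### 5.3 Proof of Theorem 5

Let $h$ be a large even integer, $N=h^2$ and $n=3N^3$. Fix a set $L$ of $N$ vertices. Choose pairwise non-isomorphic trees $\Gamma_v$, for $v\in L$, all with the same number $O(\log N)$ of vertices.

For each $v\in L$, take two disjoint copies of $\Gamma_v$ on new vertices *private* to $v$. For each edge $xy$ of these copies, add the *tag edge* $\{v,x,y\}$. Given $\chi:L\to[h]$, obtain $G_\chi$ by also adding every triple in $L$ with three distinct colors. All other vertices are isolated.

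Our family consists of those $G_\chi$ in which at least half of the triples in $L$ are edges. By Markov's inequality, a uniform $\chi$ gives a member with probability at least $1-6/h$.

**Lemma 5.3.** *Each member $G_\chi$ has instance complexity $O(N\log^2N)$.*

*Proof.* Consider the following algorithm, which knows $\chi$ and the trees. It returns $0$ if $V$ is independent, and otherwise proceeds as follows.

1. Greedily find a maximal family of disjoint edges. Let $T$ be their union.
2. For each $x\in T$, list the edges inside $\{x\}\cup(V\setminus T)$. Deleting $x$ from them gives a graph. If a largest component is isomorphic to some $\Gamma_v$, put $x$ in a set $L'$ and give it color $\chi(v)$.
3. For each $x\in L'$, list the edges inside $\{x\}\cup(V\setminus L')$. Let $U$ be the union of $L'$ and these edges.
4. Check that $V\setminus L'$ is independent. Check that the union of $V\setminus U$ with any two color classes of $L'$ is independent. If a check fails, count exactly by querying all triples.
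5. Otherwise, query uniform triples of $U$ until $1000$ of the queries hit an edge. Return $1000\binom{|U|}3$ divided by the number of triples queried.

On any input that passes Step 4, every edge lies in $U$. Indeed, every edge meets $L'$. Those with exactly one vertex in $L'$ were listed in Step 3, and those with exactly two have their third vertex in $U$ by Step 4. Chebyshev's inequality then shows that Step 5 is accurate. So the algorithm is an estimator.

Now let the input be a relabeling of $G_\chi$. Every edge meets $L$, so $|T|\le3N$. Also $L\subseteq T$: if $v\notin T$, then none of its private vertices is in $T$, contradicting maximality. For each $v$, at least one copy of $\Gamma_v$ avoids $T$. Hence Step 2 recovers $L$ and its coloring, and Step 4 passes.

Steps 1–4 cost $O(N\log^2N)$ expected queries, by Lemma 2.1 and $\binom h2\le N$. Since $|U|=O(N\log N)$ and $m=\Omega(N^3)$, Step 5 costs $O(\log^3N)$. ∎

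**Lemma 5.4.** *Every estimator has cost $\Omega(N^{3/2})$ on some member.*

*Proof.* Let $q=\lfloor cNh\rfloor$ for a small constant $c$, and suppose an estimator has cost at most $q/100$ on every member. By applying a random relabeling first, we may assume that this bound holds for the labeled hypergraphs $G_\chi$. Draw $\chi$ uniformly.

We simulate the first $q$ queries using *comparisons*, which test whether two vertices of $L$ have the same color. Vertices start *hidden*. A vertex is *opened*, and its color disclosed, once it takes part in a comparison with answer "equal" or has taken part in $h/2$ comparisons. Comparisons between two open vertices are free.

Given the history and all other colors, the color of a hidden vertex is uniform over at least $h/2$ values. So a non-free comparison answers "equal" with probability at most $2/h$. Let $Z$ be the number of non-free comparisons and $Z'$ the number of opened vertices. Then
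$$\mathbb E[Z']\le2\cdot\frac2h\,\mathbb E[Z]+\frac4h\,\mathbb E[Z]=\frac8h\,\mathbb E[Z].$$

A query $S$ that contains a tag edge is rejected without comparisons. Any other query is accepted exactly when $S\cap L$ has at most two colors. While $S\cap L$ has three hidden vertices, compare three of them pairwise, and reject if all differ. A round that does not reject opens a vertex. Once at most two hidden vertices remain, at most five more comparisons determine the answer.

Thus $Z\le5q+3Z'$. For $h\ge48$, this gives $\mathbb E[Z]\le10q$ and $\mathbb E[Z']\le80q/h$.

An accepted query contains at most two vertices that remain hidden. So the expected number of pairs of $L$ lying in accepted queries is at most
$$N\,\mathbb E[Z']+q\le81cN^2.$$

Choose a uniform pair $\{x,y\}\subseteq L$, and add the edges $\{x,y,z\}$ for $2N^3$ isolated vertices $z$. Since $G_\chi$ has at most $N^3/2$ edges, the count grows by a factor of at least four. The first $q$ answers change only if an accepted query contains both $x$ and $y$, which has probability $O(c)$. So the two outputs agree with probability at least $0.9$, contradicting correctness. ∎

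Since $N=\Theta(n^{1/3})$, the two lemmas prove Theorem 5.

## Appendix A: Finding and Listing Edges

We prove Lemma 2.1. Parts (a) and (b) follow [BHRRS18], and part (c) follows [DLM24].

**(a)** Maintain a set $A$ and a list $P$ such that $A\cup P$ contains an edge, and every edge inside $A\cup P$ contains $A$. Initially $A$ is empty and $P$ is the given set. While $|A|<k$, binary search for the shortest prefix of $P$ whose union with $A$ is not independent. Move its last vertex into $A$, and replace $P$ by the rest of that prefix. This preserves the invariant. After $k$ searches, $A$ is an edge.

**(b)** For $I'\subseteq I$ and $J'\subseteq J$, the set $I'\cup J'$ is independent exactly when $I'\times J'$ has no adjacent pair. Start from $(I,J)$. If the union is not independent, halve a side that is not a singleton and recurse on both halves. If both sides are singletons, report the pair. The recursion has depth $O(\log n)$, and each level has at most $f$ non-independent nodes.

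**(c)** Give the vertices distinct, uniformly random binary strings of length $\ell=\lceil\log n\rceil$. A node of depth $d$ is a $k$-tuple of strings of length $d$. Its set consists of the given vertices whose strings begin with one of these. Its $2^k$ children extend each string by one bit. Starting from the root, query the set of each node, and explore the children only if that set is not independent.

The non-independent nodes of depth $\ell$ have at most $k$ vertices, so they are edges, and every edge is reached. A fixed edge lies in the set of a fixed node of depth $d$ with probability at most $(k2^{-d})^k$. There are $2^{dk}$ such nodes. So each level has at most $k^kf$ non-independent nodes in expectation, and the expected cost is $O(1+f\log n)$. ∎
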